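\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ej}{\varepsilon_j}
\newcommand{\dej}{\delta_j}
\newcommand{\laj}{\lambda_j}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the multiscale homogenization theorem\\
for non-local energies of convolution-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider convex non-local energies of convolution-type with interaction length $\e$ and coefficients of period $\delta$. Brusca computed their $\Gamma$-limit as both lengths vanish and found three regimes, according to whether the limit $\lambda$ of $\e/\delta$ is zero, positive and finite, or infinite. We give a short, self-contained proof of this theorem. For every $\lambda$, the lower bound comes from cutting off a competitor, summing its lattice translates, and applying Jensen's inequality. No integral representation theorem, boundary-value problem, or truncation of the kernel is involved. When $\lambda>0$ the argument does not need the additional hypotheses of the original statement; in particular, it identifies the limit for $\lambda=+\infty$ in the case that was left open.
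\end{abstract}

\section{Introduction}

Bourgain, Brezis, and Mironescu \cite{BBM} showed that the $p$-Dirichlet energy can be recovered from double integrals of difference quotients whose kernels concentrate at the origin, and Ponce \cite{P} obtained the corresponding $\Gamma$-convergence result. When the kernels are the dilations of a single function $\rho$, one speaks of energies of \emph{convolution-type}. Their variational theory is developed in \cite{AABPT}.

In a periodic medium such energies carry two small lengths, the range $\e$ of the interactions and the period $\delta$, and take the form
\begin{equation}\label{energy}
\int_\Omega\int_\Omega \frac{1}{\e^d}\rho\Bigl(\frac{y-x}{\e}\Bigr)
f\Bigl(\frac{x}{\delta},\frac{y}{\delta},\frac{u(y)-u(x)}{\e}\Bigr)\,dx\,dy .
\end{equation}
The case $\delta=\e$ is covered by \cite[Theorem 6.2]{AABPT}. Giorgio, Happ, and Sch\"onberger \cite{GHS} treat comparable lengths by two-scale convergence for micromagnetic energies, and Braides, Scalabrino, and Trifone \cite{BST} find three regimes for quadratic energies on periodic disconnected sets. The limit of \eqref{energy} for lengths of arbitrary relative size was determined by Brusca \cite[Theorem 1.1]{Br}. Our purpose is to give a simpler proof of that theorem.

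The model case $f(x,y,z)=a(x)|z|^p$, with $\rho$ even, shows what to expect. If $\e\ll\delta$, the energy first becomes local and is then homogenized. If $\e\gg\delta$, the coefficient $a$ is replaced by its mean. If the two lengths are comparable, the limit is described by a non-local cell problem.

\smallskip

We work in the setting of \cite{Br}. Thus $\Omega\subset\R^d$ is a bounded Lipschitz open set, $p\in(1,+\infty)$, and $Q_1=(0,1)^d$. The functions $\rho:\R^d\to[0,+\infty]$ and $f:\R^d\times\R^d\times\R^m\to[0,+\infty)$ are Borel, and there are $c_0,r_0,\alpha,\beta>0$ such that
\begin{gather}
\rho\geq c_0\quad\text{a.e. in the ball } B_{r_0},\tag{$\rho_1$}\label{rho1}\\
\int_{\R^d}\rho(\xi)|\xi|^p\,d\xi<+\infty,\tag{$\rho_2$}\label{rho2}
\end{gather}
and, for almost every $(x,y)$,
\begin{gather}
f(x+k,y+l,\cdot)=f(x,y,\cdot)\quad\text{for all } k,l\in\Z^d,\tag{P}\label{P}\\
f(x,y,\cdot)\ \text{is convex},\tag{C}\label{C}\\
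\alpha|z|^p\leq f(x,y,z)\leq\beta|z|^p\quad\text{for all } z\in\R^m.\tag{GC}\label{GC}
\end{gather}
Three more conditions are relevant in particular regimes:
\begin{gather}
\text{for a.e. } x,\ \text{the function } f(x,\cdot,z)\ \text{is continuous for all } z;\tag{H0}\label{H0}\\
\text{for a.e. } (\xi,x,y),\quad \rho(\xi)f(x,y,z)=\rho(-\xi)f(x,y,-z)\ \text{for all } z;\tag{H1}\label{H1}\\
\int_{\R^d}\rho(\xi)\,d\xi=+\infty.\tag{H2}\label{H2}
\end{gather}
Let $\ej,\dej\to0^+$ and $\Omega_{\ej}(\xi):=\{x\in\Omega: x+\ej\xi\in\Omega\}$. In the variable $\xi=(y-x)/\ej$, the energy of $u\in L^p(\Omega;\R^m)$ is
\begin{equation*}
F_j(u):=\int_{\R^d}\rho(\xi)\int_{\Omega_{\ej}(\xi)}
f\Bigl(\frac{x}{\dej},\frac{x+\ej\xi}{\dej},\frac{u(x+\ej\xi)-u(x)}{\ej}\Bigr)\,dx\,d\xi .
\end{equation*}
We write $L^p_\#$ and $W^{1,p}_\#$ for the spaces of $Q_1$-periodic functions in $L^p_{\rm loc}(\R^d;\R^m)$ and $W^{1,p}_{\rm loc}(\R^d;\R^m)$.

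\begin{theorem}\label{thm:main}
Assume \eqref{rho1}, \eqref{rho2}, \eqref{P}, \eqref{C}, \eqref{GC}, and let $\ej/\dej\to\lambda\in[0,+\infty]$. If $\lambda=0$, assume also \eqref{H0}. Then, in the strong topology of $L^p(\Omega;\R^m)$,
\begin{equation*}
\Gamma\text{-}\lim_{j\to+\infty}F_j(u)=
\begin{cases}
\displaystyle\int_\Omega f_\lambda(\nabla u)\,dx&\text{if } u\in W^{1,p}(\Omega;\R^m),\\
+\infty&\text{otherwise},
\end{cases}
\end{equation*}
where $f_\lambda:\R^{m\times d}\to[0,+\infty)$ is convex, hence quasiconvex, and is defined as follows:
\begin{itemize}
\item[(i)] if $\lambda=0$,
\begin{equation*}
f_0(M):=\inf\Bigl\{\int_{\R^d}\int_{Q_1}\rho(\xi)f(x,x,(\nabla u(x))\xi)\,dx\,d\xi:\ u-Mx\in W^{1,p}_\#\Bigr\};
\end{equation*}
\item[(ii)] if $\lambda\in(0,+\infty)$,
\begin{equation*}
f_\lambda(M):=\inf\Bigl\{\int_{\R^d}\int_{Q_1}\frac1{\lambda^d}\rho\Bigl(\frac{y-x}{\lambda}\Bigr)
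f\Bigl(x,y,\frac{u(y)-u(x)}{\lambda}\Bigr)dx\,dy:\ u-Mx\in L^p_\#\Bigr\};
\end{equation*}
\item[(iii)] if $\lambda=+\infty$,
\begin{equation}\label{general}
f_{+\infty}(M):=\inf_{w\in L^p_\#}\int_{\R^d}\int_{Q_1}\int_{Q_1}\rho(\xi)f\bigl(x,y,M\xi+w(y)-w(x)\bigr)\,dx\,dy\,d\xi .
\end{equation}
If \eqref{H1} or \eqref{H2} holds, then $w=0$ is optimal, that is,
\begin{equation}\label{average}
f_{+\infty}(M)=\int_{\R^d}\int_{Q_1}\int_{Q_1}\rho(\xi)f(x,y,M\xi)\,dx\,dy\,d\xi .
\end{equation}
\end{itemize}
\end{theorem}

This statement contains \cite[Theorem 1.1]{Br}, where \eqref{H0} is required for every finite $\lambda$, and \eqref{H1} or \eqref{H2} for $\lambda=+\infty$. Without these last two conditions the limit for $\lambda=+\infty$ is not identified in \cite{Br}. Formula \eqref{general} identifies it, and shows that \eqref{average} can then be false (Remark \ref{rmk:example}).

\smallskip

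As far as we know, the proof in \cite{Br} is the only one available. It draws four results from \cite{AABPT}: a truncation lemma for the kernel, a compactness and integral representation theorem, the convergence of boundary-value problems, and a criterion for strong compactness. The abstract limit density is shown to be independent of $x$ and is expressed through minimum problems on large cubes. These are compared with the cell problems defining $f_{\laj}$, where $\laj=\ej/\dej$. The limit of the cell problems is then computed, with a separate equi-integrability analysis if $\lambda=+\infty$, and finally the truncation is removed.

We keep from \cite{Br} the idea of passing through $f_{\laj}$, but we reach it in one step. Let $u_j\to u$ in $L^p$, and let $\f\geq0$ be a test function with $\int\f<1$. The function
\begin{equation*}
v_j(y):=\dej^{d-1}\sum_{k\in\Z^d}(\f u_j)(\dej(y+k))
\end{equation*}
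is periodic, so it is admissible as a corrector in the cell problem. Set $M=-\int u\otimes\nabla\f$. By the product rule, the difference quotient of $My+v_j(y)$ is a weighted average of difference quotients of $u_j$, up to an error that vanishes strongly. The average is taken over points at which the coefficients agree, so Jensen's inequality gives
\begin{equation*}
f_{\laj}\Bigl(-\int_\Omega u\otimes\nabla\f\,dx\Bigr)\leq\int_\Omega\f\,e_j\,dx+o(1),
\end{equation*}
where $e_j$ is the energy density of $u_j$. Letting $\f$ range over translates of a mollifier yields both the lower bound and the Sobolev regularity of $u$. The same convexity inequality gives the upper bound. Neither argument distinguishes between the regimes.

What remains is the convergence $f_{\laj}\to f_\lambda$. For $\lambda\in(0,+\infty]$, a change of the variable $\xi$ makes $\laj\xi$ independent of $j$ modulo $\Z^d$. The critical and supercritical cases then follow together from Fatou's lemma and dominated convergence. For $\lambda=0$ we argue much as in \cite{Br}, except that weak compactness is enough. The whole proof relies only on textbook facts about convex functions, Lebesgue and Sobolev spaces, and $\Gamma$-upper limits.

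\smallskip

Several ingredients are classical. Averaging over lattice translates is the usual way to reduce a convex problem on many cells to one cell; see \cite{Ma,Mu}, \cite[Theorem 14.7]{BDF} and, in our setting, \cite[Proposition 3.3]{Br}. Here we apply it with a smooth weight and to the original sequence. The use of mollifiers and Jensen's inequality in the Bourgain--Brezis--Mironescu limit goes back to a suggestion of Stein, see \cite{Bre,P}. Absorbing errors by means of a factor $t<1$ is a standard device for convex functionals. For $\lambda=+\infty$ our change of variables is the unfolding operator of Cioranescu, Damlamian, and Griso \cite{CDG}, acting on $\xi$ rather than on $x$. The two short arguments by which \eqref{H1} and \eqref{H2} rule out a corrector are those of \cite[Section 3.2.1]{Br}.

The analogous question for fractional energies, studied in \cite{BBD}, has recently been answered by Braides, Mannella, and Schiavoni Piazza \cite{BMS}, who periodize after a blow-up and a change of boundary values, and by Fern\'andez Bonder and Salort \cite{FBS}, who use mollification and convex duality. Those energies are not of the form \eqref{energy}, and no non-local cell problem appears in their limits.

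\section{Notation and preliminary results}

We denote by $\|\cdot\|_\#$ the $L^p(Q_1)$-norm on $L^p_\#$, by $\chi_A$ the characteristic function of $A$, and by $\lfloor\xi\rfloor\in\Z^d$ the componentwise integer part of $\xi$. The functions $\eta_r\in C_c^\infty(B_r)$ are non-negative mollifiers of unit mass. For $h,\xi\in\R^d$ and $s>0$ we set
\begin{equation*}
\Delta_hv:=v(\cdot+h)-v,\qquad D_s^\xi v:=\frac1s\,\Delta_{s\xi}v,\qquad D_0^\xi v:=(\nabla v)\xi .
\end{equation*}
Constants $C$ may change from line to line, but do not depend on $j$ or $\xi$.

We may suppose that \eqref{P}, \eqref{C}, \eqref{GC}, and \eqref{H0} when it is assumed, hold at every point. Indeed, the first three hold outside a $\Z^{2d}$-invariant Borel null set $N$ of pairs $(x,y)$. Under \eqref{H0}, for a.e.\ $x$ they extend by continuity from almost every $y$ to every $y$, so all four hold outside such a set of the form $N=N_0\times\R^d$. Redefining $f$ as $\alpha|z|^p$ on $N$ changes neither $F_j$ nor $f_\lambda$.

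The following form of Jensen's inequality drives both bounds. If finitely many weights $a_k\geq0$ satisfy $\sum_ka_k\leq t<1$, then for all $z_k,z\in\R^m$
\begin{equation}\label{jensen}
f\Bigl(x,y,\sum_ka_kz_k+z\Bigr)\leq\sum_ka_kf(x,y,z_k)+C_t|z|^p,\qquad C_t:=\beta(1-t)^{1-p}.
\end{equation}
To see this, give the remaining weight $a:=1-\sum_ka_k\geq1-t$ to the point $z/a$ and use \eqref{C} and \eqref{GC}.

The \emph{periodization} of a function $g$ on $\R^d$ with bounded support is the $Q_1$-periodic function
\begin{equation*}
P_jg(y):=\dej^d\sum_{k\in\Z^d}g(\dej(y+k)).
\end{equation*}
If $g\geq0$, and $b\geq0$ is $Q_1$-periodic, splitting $\R^d$ into the cells $\dej(k+Q_1)$ gives
\begin{equation}\label{unfold}
\int_{Q_1}b\,P_jg\,dy=\int_{\R^d}b\Bigl(\frac x{\dej}\Bigr)g(x)\,dx .
\end{equation}

\begin{lemma}\label{lem:per}
If $g\in C_c(\R^d)$, then $P_jg\to\int g\,dx$ uniformly. If $g_j\in L^p(\R^d;\R^m)$ vanishes outside $\Omega\cup(\Omega+h_j)$ for some $h_j\in\R^d$, then
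\begin{equation}\label{perbound}
\|P_jg_j\|_\#\leq C\|g_j\|_{L^p(\R^d)},
\end{equation}
with $C$ independent of $g_j$ and $h_j$. If moreover $g_j\to g$ in $L^p(\R^d;\R^m)$ and $g$ vanishes outside $\Omega$, then $P_jg_j\to\int g\,dx$ in $L^p_\#$.
\end{lemma}

\begin{proof}
The first claim is the convergence of Riemann sums. The sum defining $P_jg_j(y)$ has at most $C\dej^{-d}$ non-zero terms, so $|P_jg_j|^p\leq CP_j(|g_j|^p)$ by H\"older's inequality, and \eqref{perbound} follows from \eqref{unfold}. By \eqref{perbound} and density, it suffices to prove the last claim when $g_j=g\in C_c(\Omega;\R^m)$, and then it follows from the first.
\end{proof}

Finally, for $h\in\R^d$ and $z\in L^p_\#$ we put
\begin{equation*}
\Phi(h,z):=\int_{Q_1}f(x,x+h,z(x))\,dx .
\end{equation*}
This function is $Q_1$-periodic in $h$, convex in $z$, and satisfies $\alpha\|z\|_\#^p\leq\Phi(h,z)\leq\beta\|z\|_\#^p$. Hence, for each fixed $h$, it is strongly continuous and weakly lower semicontinuous in $z$. Only for $\lambda=0$ shall we need to let $h$ vary. The inequality below is a special case of Ioffe's theorem \cite{I}; we include a direct proof.

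\begin{lemma}\label{lem:lsc}
Assume \eqref{H0}, and let $h_j\to0$ and $z_j\rightharpoonup z$ in $L^p_\#$. Then $\Phi(0,z)\leq\liminf_j\Phi(h_j,z_j)$. If $z$ is bounded and $z_j\to z$ uniformly, then $\Phi(h_j,z_j)\to\Phi(0,z)$.
\end{lemma}

\begin{proof}
Pointwise convergence of finite convex functions on $\R^m$ is locally uniform. So, by \eqref{H0}, \eqref{GC}, and dominated convergence, for every $R>0$
\begin{equation*}
\sigma_j(R):=\int_{Q_1}\sup_{|q|\leq R}|f(x,x+h_j,q)-f(x,x,q)|\,dx\to0 .
\end{equation*}
This gives the second claim. For the first, we may assume that $\Phi(h_j,z_j)$ has a limit $\ell$. Let $z_j^R:=z_j\chi_{\{|z_j|\leq R\}}$, and let $z^R$ be the weak limit of a subsequence of $\{z_j^R\}_j$. Since $f\geq0$ and $f(x,y,0)=0$,
\begin{equation*}
\Phi(0,z_j^R)\leq\Phi(h_j,z_j)+\sigma_j(R),\qquad\text{while}\qquad
\|z_j-z_j^R\|_{L^1(Q_1)}\leq R^{1-p}\|z_j\|_\#^p .
\end{equation*}
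Hence $\Phi(0,z^R)\leq\ell$ and $\|z-z^R\|_{L^1(Q_1)}\leq CR^{1-p}$. Along a sequence $R\to+\infty$ we have $z^R\to z$ a.e., and Fatou's lemma gives $\Phi(0,z)\leq\ell$.
\end{proof}

\section{Asymptotic analysis of the cell problems}

For $s\in[0,+\infty)$ define
\begin{equation*}
E_s(M,v):=\int_{\R^d}\rho(\xi)\,\Phi(s\xi,M\xi+D_s^\xi v)\,d\xi ,
\end{equation*}
where $v\in L^p_\#$ if $s>0$ and $v\in W^{1,p}_\#$ if $s=0$. Writing $u=Mx+v$ in Theorem \ref{thm:main}, and $y=x+s\xi$ in (ii), we see that $f_s(M)=\inf_vE_s(M,v)$.

The infimum may be restricted to smooth $v$. Indeed, if $E_s(M,v)$ is finite, so is $\int\rho(\xi)\|D_s^\xi v\|_\#^p\,d\xi$. As $r\to0$, the functions $D_s^\xi(\eta_r*v)=\eta_r*D_s^\xi v$ converge to $D_s^\xi v$ in $L^p_\#$ and have no larger norm, so $E_s(M,\eta_r*v)\to E_s(M,v)$ by dominated convergence.

Since $E_s$ is jointly convex, $f_s$ is convex. Moreover, with $c,C>0$ independent of $s$ and $M$,
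\begin{equation}\label{growth}
c|M|^p\leq\alpha\int_{\R^d}\rho(\xi)|M\xi|^p\,d\xi\leq f_s(M)\leq E_s(M,0)\leq C|M|^p .
\end{equation}
The outer inequalities come from \eqref{rho1}, \eqref{rho2}, and \eqref{GC}. The second is Jensen's inequality, because $D_s^\xi v$ has zero mean on $Q_1$.

The only compactness we need comes from a Poincar\'e inequality. Its proof is a familiar chaining argument; compare \cite[Lemmas 3.1 and 3.2]{Br} and \cite[Lemma 2.1]{FBS}.

\begin{lemma}\label{lem:poincare}
There is $C=C(d,p,\alpha,c_0,r_0)$ such that, for all $s>0$, all $M$, and all $v\in L^p_\#$ with zero mean,
\begin{equation*}
\|v\|_\#\leq C(1+s)\bigl(E_s(M,v)^{1/p}+|M|\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
By periodicity, $\omega(h):=\|\Delta_hv\|_\#$ is subadditive. By \eqref{rho1}, \eqref{GC}, and H\"older's inequality,
\begin{equation*}
I:=\int_{B_{r_0}}\omega(s\zeta)\,d\zeta\leq Cs\bigl(E_s(M,v)^{1/p}+|M|\bigr).
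\end{equation*}
If $|\xi|\leq r_0/2$, averaging $\omega(s\xi)\leq\omega(s\zeta)+\omega(s(\xi-\zeta))$ over $\zeta\in B_{r_0/2}$ gives $\omega(s\xi)\leq CI$. Let $n$ be the least integer with $n\geq2\sqrt d/(sr_0)$. Then $\omega(h)\leq n\,\omega(h/n)\leq CnI$ for every $h\in Q_1$. Since $v=-\int_{Q_1}\Delta_hv\,dh$, we get $\|v\|_\#\leq CnI$, and $ns\leq C(1+s)$.
\end{proof}

Adding a constant to $v$ does not change $E_s(M,v)$. So, by Lemma \ref{lem:poincare} and \eqref{growth}, for every $M$ and every sequence $\{\laj\}_j\subset(0,+\infty)$ there are $v_j\in L^p_\#$ with
\begin{equation}\label{correctors}
E_{\laj}(M,v_j)\leq f_{\laj}(M)+\frac1j,\qquad \|v_j\|_\#\leq C(1+\laj).
\end{equation}

\begin{proposition}\label{prop:cell}
Let $\{\laj\}_j\subset(0,+\infty)$ converge to $\lambda\in[0,+\infty]$, and assume \eqref{H0} if $\lambda=0$. Then $f_{\laj}(M)\to f_\lambda(M)$ for every $M\in\R^{m\times d}$.
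\end{proposition}

Under the hypotheses of \cite{Br} this is \cite[Corollary 4.1]{Br}; we prove it directly in the next two subsections. We fix $M$ and take $v_j$ as in \eqref{correctors}. It is enough to show that every subsequence has a further subsequence along which the conclusion holds, so we extract subsequences freely.

\subsection{The subcritical case, $\lambda=0$}

\subsubsection{Lower bound}

By \eqref{correctors} we may assume that $v_j\rightharpoonup v$ in $L^p_\#$. Moving the difference quotient onto a test function shows that, for every $\xi$, the sequence $D_{\laj}^\xi v_j$ converges in the sense of distributions to the directional derivative $\partial_\xi v$. Set
\begin{equation*}
\ell(\xi):=\liminf_{j\to+\infty}\Phi(\laj\xi,M\xi+D_{\laj}^\xi v_j).
\end{equation*}
Fatou's lemma gives $\int\rho\,\ell\,d\xi\leq\liminf_jf_{\laj}(M)<+\infty$.

Suppose that $\ell(\xi)$ is finite. Along a subsequence realizing it, $D_{\laj}^\xi v_j$ is bounded in $L^p_\#$. Therefore $\partial_\xi v$ belongs to $L^p_\#$ and is the weak limit of this subsequence, and Lemma \ref{lem:lsc} gives $\Phi(0,M\xi+\partial_\xi v)\leq\ell(\xi)$. By \eqref{rho1}, $\ell$ is finite a.e.\ in $B_{r_0}$, and in particular on a basis of $\R^d$. Hence $v\in W^{1,p}_\#$, and
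\begin{equation*}
f_0(M)\leq E_0(M,v)\leq\int_{\R^d}\rho\,\ell\,d\xi\leq\liminf_{j\to+\infty}f_{\laj}(M).
\end{equation*}

\subsubsection{Upper bound}

If $v$ is smooth and periodic, then $D_{\laj}^\xi v\to(\nabla v)\xi$ uniformly for each $\xi$, and $|D_{\laj}^\xi v|\leq C|\xi|$. By Lemma \ref{lem:lsc}, \eqref{rho2}, and dominated convergence, $E_{\laj}(M,v)\to E_0(M,v)$. Taking the infimum over such $v$ gives $\limsup_jf_{\laj}(M)\leq f_0(M)$.

\subsection{The critical and supercritical cases, $\lambda\in(0,+\infty]$}

We define functions $\xi_j$ and $h$ of $(\xi,\zeta)\in S:=\R^d\times Q_1$, and numbers $\kappa_j$, by
\begin{equation*}
\begin{aligned}
\xi_j&:=\frac{\lambda}{\laj}\,\xi, & h&:=\lambda\xi, & \kappa_j&:=\Bigl(\frac{\lambda}{\laj}\Bigr)^d &&\text{if }\lambda<+\infty,\\
\xi_j&:=\frac{\lfloor\laj\xi\rfloor+\zeta}{\laj},\quad & h&:=\zeta,\quad & \kappa_j&:=1 &&\text{if }\lambda=+\infty .
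\end{aligned}
\end{equation*}
In both cases $\xi_j\to\xi$ and $\laj\xi_j-h\in\Z^d$, and for every Borel function $g\geq0$
\begin{equation}\label{change}
\int_{\R^d}g\,d\xi=\int_S\kappa_j\,g(\xi_j)\,d\xi\,d\zeta .
\end{equation}
In the first case this is a dilation. In the second, both sides equal $\sum_{k\in\Z^d}\laj^{-d}\int_{Q_1}g((k+\zeta)/\laj)\,d\zeta$. Furthermore,
\begin{equation}\label{L1}
\kappa_j\,g(\xi_j)\to g(\xi)\quad\text{in }L^1(S)\qquad\text{for every } g\in L^1(\R^d).
\end{equation}
This is clear for $g\in C_c(\R^d)$, and follows in general by density, since $g\mapsto\kappa_jg(\xi_j)$ is a linear isometry by \eqref{change}. Applying \eqref{L1} to $g(\xi)=\rho(\xi)|\xi|^p$ and passing to a subsequence, we may assume that
\begin{equation*}
\rho_j:=\kappa_j\,\rho(\xi_j)\to\rho(\xi)\quad\text{a.e. in }S .
\end{equation*}

By \eqref{change} and periodicity, for every $w\in L^p_\#$
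\begin{equation}\label{frozen}
E_{\laj}(M,\laj w)=\int_S\rho_j\,\Phi(h,M\xi_j+\Delta_hw)\,d\xi\,d\zeta .
\end{equation}
The point of this formula is that the shift $h$ does not depend on $j$. In the same notation, both (ii) and \eqref{general} read
\begin{equation*}
f_\lambda(M)=\inf_{w\in L^p_\#}G(w),\qquad G(w):=\int_S\rho(\xi)\,\Phi(h,M\xi+\Delta_hw)\,d\xi\,d\zeta .
\end{equation*}
Indeed, $G(w)=E_\lambda(M,\lambda w)$ if $\lambda$ is finite, and for $\lambda=+\infty$ one substitutes $y=x+\zeta$ in \eqref{general}. We also observe that
\begin{equation}\label{constant}
\text{if }\lambda=+\infty,\ \text{\eqref{H2} holds, and } G(w)<+\infty,\ \text{then } w\ \text{is constant},
\end{equation}
because \eqref{GC} and \eqref{rho2} give $\int_{\R^d}\rho\,d\xi\int_{Q_1}\|\Delta_\zeta w\|_\#^p\,d\zeta\leq C(G(w)+|M|^p)$.

\subsubsection{Lower bound}

By \eqref{correctors}, the functions $w_j:=v_j/\laj$ are bounded in $L^p_\#$, so we may assume that $w_j\rightharpoonup w$. At every point of $S$ we then have $M\xi_j+\Delta_hw_j\rightharpoonup M\xi+\Delta_hw$ in $L^p_\#$. Since $\Phi(h,\cdot)$ is weakly lower semicontinuous, Fatou's lemma in \eqref{frozen} yields
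\begin{equation*}
\liminf_{j\to+\infty}f_{\laj}(M)=\liminf_{j\to+\infty}E_{\laj}(M,\laj w_j)\geq G(w)\geq f_\lambda(M).
\end{equation*}

\subsubsection{Upper bound}

Let $G(w)<+\infty$, with $w$ smooth if $\lambda$ is finite. There is $g\in L^1(\R^d)$ such that
\begin{equation*}
\rho(\xi)\,\Phi(\laj\xi,M\xi+\Delta_{\laj\xi}w)\leq g(\xi)\quad\text{for all } j .
\end{equation*}
If $\lambda$ is finite, or if $w$ is constant, take $g=C\rho(\xi)|\xi|^p$. Otherwise $\rho$ is integrable by \eqref{constant}, and we take $g=C\rho(\xi)(1+|\xi|^p)$. The non-negative integrands in \eqref{frozen} thus converge a.e.\ to that of $G(w)$ and are bounded by $\kappa_jg(\xi_j)$, which converges in $L^1(S)$ by \eqref{L1}. The generalized dominated convergence theorem gives $E_{\laj}(M,\laj w)\to G(w)$. Taking the infimum over $w$, we obtain $\limsup_jf_{\laj}(M)\leq f_\lambda(M)$. This completes the proof of Proposition \ref{prop:cell}.

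\subsubsection{The role of (H1) and (H2) in the supercritical case}\label{sec:H}

Let $\lambda=+\infty$. Under \eqref{H2}, we have $\inf G=G(0)$ by \eqref{constant}. Under \eqref{H1}, the substitution $\xi\mapsto-\xi$ gives $G(w)=G(-w)$, and so $G(0)\leq\frac12(G(w)+G(-w))=G(w)$ by convexity. In either case \eqref{average} follows.

\begin{remark}\label{rmk:example}
Without these conditions \eqref{average} can fail. Consider the example of \cite[Section 3.2.3]{Br}: $m=1$, $p=2$, and $f(x,y,z)=a(x)z^2$. Assume $\int\rho\,d\xi=1$, and set $\bar a:=\int_{Q_1}a\,dx$ and $\mu:=\int\rho(\xi)M\xi\,d\xi$. For $w$ with zero mean, expanding the square gives
\begin{equation*}
G(w)=G(0)-2\bar a\mu^2+\int_{Q_1}(a+\bar a)(\mu-w)^2\,dx .
\end{equation*}
By the Cauchy--Schwarz inequality, the minimum of the last integral is $a_*\mu^2$, where $a_*$ is the harmonic mean of $a+\bar a$ on $Q_1$. Therefore
\begin{equation*}
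f_{+\infty}(M)=\bar a\int_{\R^d}\rho(\xi)|M\xi|^2\,d\xi-(2\bar a-a_*)\mu^2 .
\end{equation*}
This is strictly less than the right-hand side of \eqref{average} whenever $a$ is not a.e.\ constant and $\mu\neq0$. The same harmonic mean occurs, for a different limit, in \cite[Remark 2.4]{BPS}.
\end{remark}

\section{Proof of the main result}

Set $\laj:=\ej/\dej$. By Proposition \ref{prop:cell}, $f_{\laj}\to f_\lambda$ pointwise. Hence $f_\lambda$ is convex and, by \eqref{growth},
\begin{equation}\label{growthlimit}
c|M|^p\leq f_\lambda(M)\leq C|M|^p .
\end{equation}
Formula \eqref{average} was proved in Section \ref{sec:H}, so only the two $\Gamma$-convergence inequalities remain. From now on the value of $\lambda$ plays no role.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Lower bound.} Let $u_j\to u$ in $L^p(\Omega;\R^m)$, and extend these functions by zero to $\R^d$. Let $\chi_j^\xi$ be the characteristic function of $\Omega_{\ej}(\xi)$, and set
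\begin{equation*}
e_j(x):=\int_{\R^d}\rho(\xi)\,\chi_j^\xi(x)\,
f\Bigl(\frac x{\dej},\frac{x+\ej\xi}{\dej},D_{\ej}^\xi u_j(x)\Bigr)\,d\xi ,
\end{equation*}
so that $F_j(u_j)=\int_\Omega e_j\,dx$. We claim that, for every non-negative $\f\in C_c^\infty(\Omega)$ with $\int\f\,dx<1$,
\begin{equation}\label{key}
f_\lambda(M)\leq\liminf_{j\to+\infty}\int_\Omega\f\,e_j\,dx,
\qquad\text{where } M:=-\int_\Omega u\otimes\nabla\f\,dx .
\end{equation}

Since $\f$ vanishes outside $\Omega$, the following product rule holds on all of $\R^d$:
\begin{equation}\label{product}
D_{\ej}^\xi(\f u_j)=\f\,\chi_j^\xi\,D_{\ej}^\xi u_j+u_j^\xi\,D_{\ej}^\xi\f,
\qquad
u_j^\xi(x):=\begin{cases}u_j(x+\ej\xi)&\text{if } x+\ej\xi\in\Omega,\\ u_j(x)&\text{otherwise.}\end{cases}
\end{equation}
For fixed $\xi$, continuity of translations gives $u_j^\xi\to u$ in $L^p(\R^d;\R^m)$, while $D_{\ej}^\xi\f\to\nabla\f\cdot\xi$ uniformly. So the last term of the product rule converges in $L^p$ to $u\,(\nabla\f\cdot\xi)$, whose integral is $-M\xi$. That term vanishes outside $\Omega\cup(\Omega-\ej\xi)$ and has $L^p$-norm at most $C|\xi|$. By Lemma \ref{lem:per}, the functions
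\begin{equation*}
R_j^\xi:=M\xi+P_j\bigl(u_j^\xi\,D_{\ej}^\xi\f\bigr)
\end{equation*}
satisfy $\|R_j^\xi\|_\#\to0$ and $\|R_j^\xi\|_\#\leq C|\xi|$. By \eqref{rho2} and dominated convergence,
\begin{equation}\label{remainder}
\int_{\R^d}\rho(\xi)\|R_j^\xi\|_\#^p\,d\xi\to0 .
\end{equation}

Now let $v_j:=\dej^{-1}P_j(\f u_j)\in L^p_\#$. Since $\dej\laj=\ej$, we have $D_{\laj}^\xi v_j=P_j(D_{\ej}^\xi(\f u_j))$. Writing $x_k:=\dej(y+k)$, we deduce from \eqref{product} that
\begin{equation*}
M\xi+D_{\laj}^\xi v_j(y)=\sum_{k\in\Z^d}a_k\,D_{\ej}^\xi u_j(x_k)+R_j^\xi(y),
\qquad a_k:=\dej^d\,\f(x_k)\,\chi_j^\xi(x_k).
\end{equation*}
Fix $t$ with $\int\f\,dx<t<1$. By Lemma \ref{lem:per}, for large $j$ we have $\sum_ka_k\leq P_j\f(y)\leq t$ for all $y$ and $\xi$. Then \eqref{jensen} and \eqref{P} give
\begin{equation*}
f\bigl(y,y+\laj\xi,M\xi+D_{\laj}^\xi v_j(y)\bigr)
\leq\sum_{k\in\Z^d}a_k\,f\Bigl(\frac{x_k}{\dej},\frac{x_k+\ej\xi}{\dej},D_{\ej}^\xi u_j(x_k)\Bigr)+C_t|R_j^\xi(y)|^p .
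\end{equation*}
The sum on the right is again a periodization. We integrate in $y\in Q_1$, using \eqref{unfold} with $b=1$, and then against $\rho(\xi)\,d\xi$, to obtain
\begin{equation*}
f_{\laj}(M)\leq E_{\laj}(M,v_j)\leq\int_\Omega\f\,e_j\,dx+C_t\int_{\R^d}\rho(\xi)\|R_j^\xi\|_\#^p\,d\xi .
\end{equation*}
By \eqref{remainder} and Proposition \ref{prop:cell}, this proves \eqref{key}.

For $r\in(0,1)$ let $u^r:=(1-r)\,\eta_r*u$ and $\Omega^r:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}$. Given $x_0\in\Omega^r$, we apply \eqref{key} with $\f=(1-r)\,\eta_r(x_0-\cdot)$, for which $M=\nabla u^r(x_0)$. Integrating in $x_0$ and using Fatou's lemma, we get
\begin{equation*}
\int_{\Omega^r}f_\lambda(\nabla u^r)\,dx
\leq\liminf_{j\to+\infty}\int_{\Omega^r}\eta_r*e_j\,dx
\leq\liminf_{j\to+\infty}F_j(u_j).
\end{equation*}
We may suppose that the right-hand side is finite. Then $\|\nabla u^r\|_{L^p(\Omega^r)}$ is bounded, by \eqref{growthlimit}, and $u^r\to u$ in $L^p$ as $r\to0$. It follows that $u\in W^{1,p}(\Omega;\R^m)$, and hence that $\nabla u^r\to\nabla u$ a.e.\ in $\Omega$. A last application of Fatou's lemma gives
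\begin{equation*}
\int_\Omega f_\lambda(\nabla u)\,dx\leq\liminf_{j\to+\infty}F_j(u_j).
\end{equation*}

\medskip

\emph{Upper bound.} Let $F''(u)$ be the infimum of $\limsup_jF_j(u_j)$ over all sequences $u_j\to u$ in $L^p(\Omega;\R^m)$. This infimum is attained, and $F''$ is lower semicontinuous in $L^p(\Omega;\R^m)$; see \cite[Propositions 6.8 and 8.1]{DM}. We have to show that $F''(u)\leq\int_\Omega f_\lambda(\nabla u)\,dx$ for $u\in W^{1,p}(\Omega;\R^m)$. As $\Omega$ is Lipschitz, we may extend $u$ to a function in $W^{1,p}(\R^d;\R^m)$.

Fix $t\in(0,1)$, finitely many disjoint open cubes $A_i\subset\Omega$, matrices $M_i$, and functions $\theta_i\in C_c^\infty(A_i)$ with $0\leq\theta_i\leq t$. Let $v_{i,j}$ satisfy \eqref{correctors} with $M=M_i$, and set
\begin{equation*}
w_{i,j}(x):=\dej\,v_{i,j}\Bigl(\frac x{\dej}\Bigr),\qquad u_j:=tu+\sum_i\theta_i\,w_{i,j}.
\end{equation*}
A translate of $\Omega$ meets at most $C\dej^{-d}$ of the cells $\dej(k+Q_1)$. Therefore
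\begin{equation}\label{small}
\sup_{h\in\R^d}\|w_{i,j}\|_{L^p(\Omega+h)}\leq C\dej\|v_{i,j}\|_\#\leq C(\dej+\ej),
\end{equation}
and in particular $u_j\to tu$ in $L^p(\Omega;\R^m)$. By the product rule,
\begin{align*}
D_{\ej}^\xi u_j(x)&=\sum_i\theta_i(x)\Bigl(M_i\xi+(D_{\laj}^\xi v_{i,j})\Bigl(\frac x{\dej}\Bigr)\Bigr)+T_j^\xi(x),\\
T_j^\xi&:=tD_{\ej}^\xi u-\sum_i\theta_iM_i\xi+\sum_iw_{i,j}(\cdot+\ej\xi)\,D_{\ej}^\xi\theta_i .
\end{align*}
The difference quotients $D_{\ej}^\xi u$ converge to $(\nabla u)\xi$ in $L^p$ and have norm at most $|\xi|\,\|\nabla u\|_{L^p(\R^d)}$. Together with \eqref{small}, this shows that
\begin{equation}\label{T}
T_j^\xi\to\Bigl(t\nabla u-\sum_i\theta_iM_i\Bigr)\xi\quad\text{in }L^p(\Omega;\R^m),
\qquad\|T_j^\xi\|_{L^p(\Omega)}\leq C|\xi| .
\end{equation}
We apply \eqref{jensen} with the weights $\theta_i(x)$. We then use \eqref{unfold} with $g=\theta_i$ and with the periodic function $b(y)=f(y,y+\laj\xi,M_i\xi+D_{\laj}^\xi v_{i,j}(y))$. The result is
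\begin{equation*}
F_j(u_j)\leq\sum_i\Bigl(\sup_{Q_1}P_j\theta_i\Bigr)E_{\laj}(M_i,v_{i,j})
+C_t\int_{\R^d}\rho(\xi)\|T_j^\xi\|_{L^p(\Omega)}^p\,d\xi .
\end{equation*}
Here $\sup P_j\theta_i\to\int\theta_i\,dx\leq|A_i|$ by Lemma \ref{lem:per}, and $E_{\laj}(M_i,v_{i,j})\to f_\lambda(M_i)$ by Proposition \ref{prop:cell}. Set $L:=\sum_iM_i\chi_{A_i}$. By \eqref{T} and dominated convergence,
\begin{equation*}
F''(tu)\leq\int_\Omega f_\lambda(L)\,dx
+C_t\Bigl\|t\nabla u-\sum_i\theta_iM_i\Bigr\|_{L^p(\Omega)}^p\int_{\R^d}\rho(\xi)|\xi|^p\,d\xi .
\end{equation*}
With $t$ fixed, we let first $\theta_i\to t\chi_{A_i}$ and then $L\to\nabla u$ in $L^p$, which is possible because such step functions are dense. The functional $L\mapsto\int_\Omega f_\lambda(L)\,dx$ is continuous on $L^p$ by convexity and \eqref{growthlimit}, so
\begin{equation*}
F''(tu)\leq\int_\Omega f_\lambda(\nabla u)\,dx .
\end{equation*}
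Letting $t\to1$ and using the lower semicontinuity of $F''$ completes the proof.
\end{proof}

\end{document}
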